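\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}

\title[Universality of realization spaces of $q$-matroids]
{On the universality of the realization spaces of $q$-matroids of rank two}
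\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $q$-analogue of Mn\"ev's universality theorem, and show that it holds already in rank two: every affine scheme of finite type over $\FF_q$ is, up to free parameters, the realization space of a $q$-matroid of rank two. We determine, up to finitely many exceptions, the possible sets of extension degrees over which a $q$-matroid is realizable. We also deduce universality for line arrangements without double points in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ be a finite dimensional vector space over $\FF_q$, let $K$ be an extension of $\FF_q$, and let $\varphi:E\to K^r$ be an $\FF_q$-linear map whose image spans $K^r$. Such maps describe $K$-linear rank-metric codes and $\FF_q$-linear sets in $\PP^{r-1}(K)$. The combinatorial type of $\varphi$ is its \emph{$q$-matroid}, that is, the function
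\[
U\longmapsto \dim_K\langle\varphi(U)\rangle_K
\]
on the subspaces $U\subset E$. The notion goes back to Crapo \cite{Cr}, and was brought into coding theory by Jurrius and Pellikaan \cite{JP}. Several results are known on the existence of realizations.
\begin{enumerate}
\item Ceria--Jurrius \cite{CJ} and Gluesing-Luerssen--Jany \cite{GJ1} found non-realizable $q$-matroids of rank two. In 2024, Degen and K\"uhne \cite{DK} proved that almost all $q$-matroids are non-realizable.
\item A direct sum of realizable $q$-matroids need not be realizable \cite{GJ2}, but a direct sum of uniform ones is realizable over a suitable large field \cite{AJNZ}.
\end{enumerate}
In this paper we ask which schemes occur as the space $\R(M)$ of all realizations of a $q$-matroid $M$. For ordinary matroids the answer is classical. Let us call an open subscheme of $X\times\Aff^s$ that maps onto $X$ a \emph{stable copy} of $X$.

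\begin{thm}[Mn\"ev \cite{Mn}, Lafforgue \cite{La}; see also \cite{LV}]\label{thm:mnev}
Every affine scheme of finite type over $\Z$ has a stable copy which is the realization space, modulo $PGL_3$, of a matroid of rank three.
\end{thm}

Here rank three cannot be lowered, because a matroid of rank two only prescribes which points of $\PP^1$ coincide. To our knowledge, the corresponding problem for $q$-matroids has not been settled. Our main result shows that they behave differently.

\begin{thm}\label{thm:main}
Every nonempty affine scheme $X$ of finite type over $\FF_q$ has a stable copy which is isomorphic to $\R(M)$ for a loopless $q$-matroid $M$ of rank two.
\end{thm}

The rank is optimal: in rank one, $\R(M)$ is open in a projective space. For rank at least three, universality could also be derived from Theorem \ref{thm:mnev} by rescaling the vectors of a realization generically. That argument says nothing about rank two, and our proof does not use Theorem \ref{thm:mnev}.

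The main difficulty is that a $q$-matroid records the dependences among \emph{all} $\FF_q$-linear combinations of the given vectors. It sees, for example, whether the ratio of two parallel vectors belongs to $\FF_q$, or equals another such ratio. These coincidences must not depend on the point of $X$. We therefore rewrite the equations of $X$ so that any two of the unknowns are algebraically independent over each point of $X$. Auxiliary generic parameters are used for a similar purpose in \cite{La,LV}. Hiding a computation from an observer who sees only a few of its values at a time is an idea from cryptography \cite{Ki,ISW}.

After the definitions in \S\ref{sec:gen}, we give in \S\ref{sec:irr} a condition under which $\R(M)$ is irreducible. Theorem \ref{thm:main} is proved in \S\ref{sec:univ}, where we also describe the possible sets of degrees of realization (Corollary \ref{cor:deg}). In \S\ref{sec:arr} we show that line arrangements whose intersection points all have multiplicity at least $q+1$ are universal as well (Corollary \ref{cor:sg}). This contrasts with the complex case, where Dvir, Garg, Oliveira and Solymosi \cite{DGOS} bounded the number of moduli of an arrangement without double points, other than a pencil, by an absolute constant. Some small examples are given in \S\ref{sec:ex}.

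\section{Generalities on the realization spaces of $q$-matroids}\label{sec:gen}

We shall only need realizable $q$-matroids, so we omit the axioms. From now on, a \emph{$q$-matroid} of rank $r$ is a pair $M=(E,\rho)$, where
\[
\rho(U)=\dim_K\langle\varphi(U)\rangle_K
\]
for some $\varphi:E\to K^r$ as in \S\ref{sec:intro}. Any such $\varphi$ is a \emph{realization} of $M$ over $K$. A \emph{basis} of $M$ is a subspace $U$ with $\dim U=\rho(U)=r$. The bases determine $M$, since $\rho(U)$ is the largest dimension of the intersection of $U$ with a basis.

\begin{defn}
Consider the Grassmannian over $\FF_q$ whose $T$-valued points are the locally free quotients $\psi:E\otimes\OO_T\to\V$ of rank $r$. The \emph{realization space} $\R(M)$ is the locally closed subscheme defined by the following conditions on the $r$-dimensional subspaces $U\subset E$: the map
\[
\textstyle\bigwedge^r U\otimes\OO_T\longrightarrow\bigwedge^r\V
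\]
is an isomorphism if $U$ is a basis of $M$, and is zero otherwise.
\end{defn}

Thus $\R(M)(K)$ is the set of realizations over $K$, modulo $GL_r(K)$.

Suppose that $r=2$ and that $M$ is \emph{loopless}, which means that its realizations are injective on $E$. A two dimensional subspace which is not a basis is called \emph{dependent}. A \emph{point} of $M$ is a maximal subspace $\Lambda$ with $\rho(\Lambda)=1$. Equivalently, it is a nonzero subspace of the form $\varphi^{-1}(\ell)$, where $\ell\subset K^2$ is a line through the origin. Each nonzero vector of $E$ lies in exactly one point, and a two dimensional subspace is dependent if and only if it is contained in a point. We call $\Lambda$ a \emph{multiple point} if $\dim\Lambda\geq2$.

We write $[u,v]$ for the determinant of two plane vectors. The following consequence of the definition will be used repeatedly. If $\psi$ is a $T$-valued point of $\R(M)$ with $\V=\OO_T^2$, then
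\begin{equation}\label{eq:transfer}
[\psi(e),\psi(f)]\ \text{ is }\
\begin{cases}
\text{zero} & \text{if } [\varphi(e),\varphi(f)]=0,\\
\text{a unit} & \text{if } [\varphi(e),\varphi(f)]\neq0.
\end{cases}
\end{equation}

\section{Irreducibility and degrees of realization}\label{sec:irr}

Put $\N=\{1,2,\dots\}$ and
\[
\Deg(M):=\{m\in\N\mid M\text{ is realizable over }\FF_{q^m}\}.
\]
We first treat $q$-matroids with few, or nearly independent, multiple points. The proof combines two techniques used for line arrangements by Nazir and Yoshinaga \cite{NY}. Fixing three concurrent lines makes the incidence equations linear, and further elements are added through fibrations with rational fibres.

\begin{prop}\label{prop:irr}
Let $M$ be loopless of rank two. Suppose that its multiple points can be numbered $\Lambda_1,\dots,\Lambda_k$ so that
\[
\dim\bigl(\Lambda_j\cap(\Lambda_1+\dots+\Lambda_{j-1})\bigr)\leq1\qquad(4\leq j\leq k).
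\]
Then $\R(M)$ is geometrically irreducible, and $\Deg(M)$ contains all sufficiently large integers.
\end{prop}

\begin{proof}
Fix three distinct lines $\ell_1,\ell_2,\ell_3$ through the origin of $\Aff^2$, defined over $\FF_q$. Every realization is $GL_2$-equivalent to one with $\varphi(\Lambda_i)\subset\ell_i$ for $i\leq\min(k,3)$. Put $E_j=\Lambda_1+\dots+\Lambda_j$. Let $P_j$ be the variety of injective $\FF_q$-linear maps $E_j\to\Aff^2$ which send each $\Lambda_i$ ($i\leq j$) into a line through the origin, namely into $\ell_i$ when $i\leq3$.

For $j\leq3$, $P_j$ is open in a vector space. Let $j\geq4$. Choose $0\neq e\in\Lambda_j$, lying in $E_{j-1}$ if possible, and a complement $C$ of $\FF_qe$ in $\Lambda_j$. To extend a map $\varphi$ from $E_{j-1}$ to $E_j$, we choose $\varphi(e)$ freely if $e\notin E_{j-1}$, and then we send a basis of $C$ to arbitrary multiples of $\varphi(e)$. Hence $P_j$ is open in the product of $P_{j-1}$ and an affine space.

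Finally, we extend the map freely to $E$ and impose the open conditions coming from the bases. We obtain a nonempty open subset of an affine space over $\FF_q$ which maps onto $\R(M)$. This subset is geometrically irreducible, and has $\FF_{q^m}$-points for all large $m$.
\end{proof}

In general $\Deg(M)$ is restricted as follows. We say that two subsets of $\N$ are \emph{almost equal} if their symmetric difference is finite.

\begin{prop}\label{prop:lw}
For any $q$-matroid $M$, the set $\Deg(M)$ is almost equal to $d_1\N\cup\dots\cup d_k\N$ for some $d_1,\dots,d_k\in\N$.
\end{prop}

\begin{proof}
Stratify $\R(M)$ by finitely many normal integral subschemes $R_1,\dots,R_k$. Let $\FF_{q^{d_i}}$ be the algebraic closure of $\FF_q$ in the function field of $R_i$. By normality, $R_i$ is a scheme over $\FF_{q^{d_i}}$, and it is geometrically integral over this field. So $R_i(\FF_{q^m})$ is empty unless $d_i\mid m$. By the Lang--Weil estimate \cite{LW}, a geometrically integral variety over a finite field has points over all sufficiently large finite extensions. Hence $R_i(\FF_{q^m})\neq\emptyset$ for all large multiples $m$ of $d_i$.
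\end{proof}

\section{Universality in rank two}\label{sec:univ}

In this section $X$ is a nonempty affine scheme of finite type over $\FF_q$. For a point $x\in X$, closed or not, $\kappa(x)$ denotes its residue field, and a subscript $x$ denotes the fibre over $x$.

The proof of Theorem \ref{thm:main} has three steps. We make the equations of $X$ multiplicative, we cut them into small blocks, and we place each block on a generic line of the plane.

\begin{lem}\label{lem:normal}
There is a closed subscheme $Y\subset(\Aff^1\setminus\{0,1\})^N$, with coordinates $\lambda_1,\dots,\lambda_N$ and $N\geq2$, which has the following properties.
\begin{itemize}
\item[(i)] $Y$ is defined by finitely many equations of the form
\[
\textstyle\prod_i\lambda_i^{\alpha_i}(1-\lambda_i)^{\beta_i}=\gamma\qquad(\alpha_i,\beta_i\in\Z,\ \gamma\in\FF_q^*).
\]
\item[(ii)] $Y$ is isomorphic to a stable copy of $X$.
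\item[(iii)] For every $x\in X$, any two of the $\lambda_i$ are algebraically independent over $\kappa(x)$ in the function field of $Y_x$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X\subset\Aff^d$ be defined by $f_k(x_1,\dots,x_d)=0$, where $k$ runs over a nonempty finite set. Substitute $x_i=y_i-z_i$, with invertible variables $y_i,z_i$. By a \emph{term} we mean a monomial multiplied by an element of $\FF_q^*$. Expand $f_k(y-z)$ as a sum of terms, and append the terms $1,-1$ and $y_i,-y_i,z_i,-z_i$ for all $i$. The $k$-th equation now reads
\[
m_1+\dots+m_J=0 .
\]
Here and below we suppress the index $k$.

For each $k$, introduce invertible variables $t_j,a_j,b_j,c_j$ ($j\in\Z/J$), and consider the equations
\begin{equation}\label{eq:triples}
a_j+t_{j-1}=b_j,\qquad b_j+m_j=c_j,\qquad a_j+t_j=c_j .
\end{equation}
Let $\mathbb{T}$ be the torus whose coordinates are all the variables $y,z,t,a,b,c$, and let $Y\subset\mathbb{T}$ be defined by \eqref{eq:triples} for all $k$ and $j$.

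The first and third equations express $b_j$ and $c_j$ through the other variables. The second then becomes $t_j=t_{j-1}+m_j$. As $j$ runs over $\Z/J$, these equations determine all $t_j$ from $t_0$, and leave the single condition $m_1+\dots+m_J=0$. Hence $Y$ is the open subscheme of $X\times\Aff^s$ on which all the variables are invertible, where the coordinates of $\Aff^s$ are the $z_i$, the $t_0$ and the $a_j$. Each variable is a nonzero polynomial on $\Aff^s_{\kappa(x)}$. So $Y_x\neq\emptyset$, which proves (ii).

Number the equations \eqref{eq:triples} as $P_i+Q_i=R_i$ ($1\leq i\leq N$), with the summands in the displayed order. Consider the morphism $\mathbb{T}\to\Gm^{2N}$ given by
\[
\lambda_i=P_i/R_i,\qquad \mu_i=Q_i/R_i .
\]
For fixed $k$, any two of the terms occurring in \eqref{eq:triples} are joined by a chain of these equations. Their quotient is therefore a Laurent monomial in the $\lambda_i$ and $\mu_i$. One of these terms is $1$, and every coordinate of $\mathbb{T}$ occurs as a term for some $k$. Hence the morphism is a closed immersion. Its image is the translate of a subtorus by an $\FF_q$-point, so it is defined by finitely many equations $\prod\lambda_i^{\alpha_i}\mu_i^{\beta_i}=\gamma$. Inside this image, $Y$ is cut out by $\mu_i=1-\lambda_i$. This proves (i).

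Fix $x\in X$. Let $F$ be the subfield of the function field of $Y_x$ generated over $\kappa(x)$ by the $z_i$ and the $t_0$. All $t_j$ and $m_j$ lie in $F^*$, and the $a_j$ are algebraically independent over $F$. The three functions $\lambda_i$ attached to a pair $(k,j)$ are
\[
\frac{a_j}{b_j}=\frac{a_j}{a_j+t_{j-1}},\qquad
\frac{b_j}{c_j}=\frac{a_j+t_{j-1}}{a_j+t_j},\qquad
\frac{a_j}{c_j}=\frac{a_j}{a_j+t_j}.
\]
Each lies in $F(a_j)\setminus F$. Thus two functions attached to different pairs $(k,j)$ are algebraically independent. Two functions attached to the same pair generate over $\kappa(x)$ a field containing the third one, and hence containing
\[
\frac{b_j-a_j}{c_j-b_j}=\frac{t_{j-1}}{m_j}.
\]
This element of $F$ is transcendental over $\kappa(x)$, since it depends on $t_0$, while $a_j/b_j$ is transcendental over $F$. So the field has transcendence degree two, which proves (iii).
\end{proof}

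We fix $Y$ as in Lemma \ref{lem:normal}, and write each of its defining equations as
\begin{equation}\label{eq:product}
\nu_1\nu_2\cdots\nu_L=1\qquad(L\geq1),
\end{equation}
where each $\nu_l$ is a nonzero constant multiple of some $\lambda_i^{\pm1}$ or $(1-\lambda_i)^{\pm1}$. For each equation take new invertible variables $s_0,g_1,\dots,g_L$, which we call its \emph{masks}. Put
\[
(h_1,\dots,h_{3L})=(\nu_1,g_1,\nu_2,g_2,\dots,\nu_L,g_L,\ g_1^{-1},g_2^{-1},\dots,g_L^{-1})
\]
and $s_j=s_0h_1\cdots h_j$. Since $s_{3L}=s_0$, we read $j$ modulo $3L$.

Let $Z$ be the product of $Y$ and the torus whose coordinates are the masks of all the equations. It is again a stable copy of $X$.

\begin{defn}
A \emph{block} is one of the following tuples of units on $Z$:
\begin{itemize}
\item $(1,\lambda_i)$, for $1\leq i\leq N$;
\item $(1,s_{j-1},s_j)$, for an equation \eqref{eq:product} and $j\in\Z/3L$.
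\end{itemize}
\end{defn}

No $\lambda_i$ or $h_j$ is constant on a fibre $Z_x$. Hence the entries of a block are linearly independent over $\FF_q$ on every fibre. The next lemma is the key point: two blocks together cannot distinguish the points of $X$.

\begin{lem}\label{lem:key}
Let $B,B'$ be blocks, and let $\omega$ be an $\FF_q$-linear combination of the products $ee'$, where $e$ is an entry of $B$ and $e'$ is an entry of $B'$. If $\omega$ vanishes at the generic point of $Z_x$ for some $x\in X$, then $\omega=0$ in $\OO(Z)$.
\end{lem}

\begin{proof}
The ring $\OO(Z)$ is the ring of Laurent polynomials in the masks over $\OO(Y)$. Each entry of a block, and so each product $ee'$, is a unit of $\OO(Y)$ times a Laurent monomial in the masks. We call this monomial its \emph{weight}. The parts of $\omega$ of different weights vanish separately on $Z_x$. Thus we may assume that all products occurring in $\omega$ have the same weight.

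We claim that after division by one of them, all these products are Laurent monomials in $\lambda_i,1-\lambda_i,\lambda_{i'},1-\lambda_{i'}$, up to constants, for a single pair $i\neq i'$. Granting this, $\omega$ is a unit times the image in $\OO(Y)$ of an element
\[
\Phi\in\FF_q[\lambda_i^{\pm1},(1-\lambda_i)^{-1},\lambda_{i'}^{\pm1},(1-\lambda_{i'})^{-1}],
\]
where $\lambda_i,\lambda_{i'}$ are regarded as indeterminates. Since $\Phi$ vanishes at the generic point of $Y_x$, Lemma \ref{lem:normal} (iii) gives $\Phi=0$. It remains to prove the claim.

\medskip
\noindent\textbf{Case 1}: $B$ and $B'$ do not come from the same equation \eqref{eq:product}. Then they have no mask in common. So $ee'$ and $ff'$ have equal weights only if $e,f$ have equal weights and $e',f'$ have equal weights. The quotient of two distinct entries of equal weight is $\lambda_i^{\pm1}$ in the block $(1,\lambda_i)$. In the block $(1,s_{j-1},s_j)$ it is $h_j^{\pm1}$, and $h_j$ is then one of the $\nu_l$. Thus each of the two blocks contributes at most one coordinate $\lambda_i$.

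\medskip
\noindent\textbf{Case 2}: $B=(1,s_{j-1},s_j)$ and $B'=(1,s_{j'-1},s_{j'})$ come from the same equation. The common weight has degree $0$, $1$ or $2$ in $s_0$.

In degree $0$, the only product is $1\cdot1$.

In degree $1$, each product is one of the functions $s_i$. The weights of these functions are
\[
s_0g_1\cdots g_l\quad(0\leq l\leq L),\qquad s_0g_{l+1}\cdots g_L\quad(1\leq l\leq L-1).
\]
These $2L$ monomials are distinct. The weight $s_0g_1\cdots g_l$ with $l<L$ belongs to $s_{2l}$ and $s_{2l+1}$, whose quotient is $\nu_{l+1}$. Every other weight belongs to only one $s_i$. So at most one coordinate is involved.

In degree $2$, the products are $s_{j-1}s_{j'-1}$ multiplied by $1$, $h_j$, $h_{j'}$ or $h_jh_{j'}$. Each of $h_j,h_{j'}$ is a mask, the inverse of a mask, or some $\nu_l$. The masks cancel in quotients of equal weight, and at most two coordinates remain.
\end{proof}

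\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B_1,\dots,B_b$ be the blocks, and let $E_i\subset\OO(Z)$ be the $\FF_q$-span of the entries of $B_i$. Let $E=E_1\oplus\dots\oplus E_b$ be their external direct sum. For $e\in E_i$ we write $\sigma(e)$ for the corresponding function on $Z$, and we write $1_i\in E_i$ for the entry $1$.

Put $W=Z\times(\Aff^2)^{b-2}$. Let $u_1=(1,0)$ and $u_2=(0,1)$, and let $u_3,\dots,u_b$ be the coordinate vectors of the factors $\Aff^2$. Define an $\FF_q$-linear map
\[
\varphi:E\to\OO(W)^2,\qquad \varphi(e)=\sigma(e)u_i\quad(e\in E_i).
\]

\medskip
\noindent\textbf{Step 1}: the $q$-matroid. Let $\eta_x$ be the generic point of $W_x$. The determinant gives a linear map $\delta:\bigwedge^2E\to\OO(W)$, $e\wedge f\mapsto[\varphi(e),\varphi(f)]$. It is zero on each $\bigwedge^2E_i$. On the summand $E_i\otimes E_j$ ($i<j$) it is
\[
e\otimes f\longmapsto\sigma(e)\sigma(f)\,[u_i,u_j].
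\]
The polynomials $[u_i,u_j]$ ($i<j$) are linearly independent over any field, since they are nonzero and no monomial occurs in two of them. Suppose that $\delta(\xi)$ vanishes at $\eta_x$. Then the coefficient of each $[u_i,u_j]$ vanishes at the generic point of $Z_x$. By Lemma \ref{lem:key}, $\delta(\xi)=0$ in $\OO(W)$.

Consequently the $q$-matroid $M$ of $\varphi$ at $\eta_x$ does not depend on $x$, and the determinants of its dependent subspaces vanish identically on $W$. It has rank two. It is loopless, because $u_1,\dots,u_b$ are linearly independent over the function field of $Z_x$, and $\sigma$ is injective on each $E_i$ at the generic point of $Z_x$.

Let $W^\circ\subset W$ be the open subscheme on which the determinants of all bases of $M$ are invertible. It contains every $\eta_x$, so it is a stable copy of $X$. The map $\varphi$ defines a morphism $W^\circ\to\R(M)$.

\medskip
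\noindent\textbf{Step 2}: the inverse morphism. Let $\psi:E\otimes\OO_T\to\V$ be a $T$-valued point of $\R(M)$, and put $v_i=\psi(1_i)$. Any two of the $v_i$ form a basis of $\V$. We identify $\V$ with $\OO_T^2$ by means of $v_1,v_2$. By \eqref{eq:transfer},
\[
\psi(e)=\tau(e)v_i\qquad(e\in E_i),
\]
where $\tau$ is linear on $E_i$, $\tau(1_i)=1$, and $\tau(e)$ is a unit for $e\neq0$.

Let $e,f\in E_i$ and $e',f'\in E_j$ be nonzero, with $i\neq j$. Then
\[
[\varphi(e+e'),\varphi(f+f')]=\bigl(\sigma(e)\sigma(f')-\sigma(f)\sigma(e')\bigr)[u_i,u_j],
\]
and the same formula holds for $\psi$, $\tau$ and $v_i,v_j$. So \eqref{eq:transfer} gives the implication
\begin{equation}\label{eq:link}
\sigma(e)\sigma(f')=\sigma(f)\sigma(e')\quad\Longrightarrow\quad
\frac{\tau(e)}{\tau(f)}=\frac{\tau(e')}{\tau(f')}.
\end{equation}

Let $\tilde\lambda_i$ be the value of $\tau$ on the entry $\lambda_i$ of the block $(1,\lambda_i)$. Both $\tilde\lambda_i$ and $1-\tilde\lambda_i$ are units. Fix an equation \eqref{eq:product}. We apply \eqref{eq:link} three times.
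\begin{itemize}
\item The function $s_j$ is an entry of two consecutive blocks. Comparing the ratios $s_j/1$, we see that $\tau$ takes the same value $\tilde s_j$ on both. Put $\tilde h_j=\tilde s_j/\tilde s_{j-1}$.
\item If $h_j=g_l$ and $h_{j'}=g_l^{-1}$, then $s_j/s_{j-1}=s_{j'-1}/s_{j'}$. Hence $\tilde h_{j'}=\tilde h_j^{-1}$. Put $\tilde g_l=\tilde h_j$.
\item If $h_j=\nu_l$ is a function of $\lambda_i$, then $s_j/s_{j-1}$ is a quotient of two elements of the span of $(1,\lambda_i)$. Hence $\tilde h_j=\nu_l(\tilde\lambda_i)$.
\end{itemize}
The product of all the $\tilde h_j$ is $1$. It follows that the $\tilde\lambda_i$ satisfy \eqref{eq:product}. Thus the $\tilde\lambda_i$, the $\tilde s_0$, the $\tilde g_l$ and $v_3,\dots,v_b$ define a morphism $T\to W$. The pull-back of $s_j$ under it is $\tilde s_j$, so the pull-back of $\varphi$ is $\psi$. In particular, the morphism factors through $W^\circ$.

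This construction is functorial in $T$. If $\psi$ comes from a $T$-valued point of $W^\circ$, it returns the coordinates of that point. Hence $\R(M)\cong W^\circ$.
\end{proof}

\begin{cor}
Let $r\geq2$. Then $X$ has a stable copy which is the realization space of a $q$-matroid of rank $r$.
\end{cor}

\begin{proof}
Keep the notation above, and put $E'=E\oplus\FF_q^{r-2}$ and $\varphi'=\varphi\oplus\mathrm{id}$. The determinant on $\bigwedge^rE'$ is the projection to $\bigwedge^2E\otimes\bigwedge^{r-2}\FF_q^{r-2}$ followed by $\delta$. By Step 1, the $q$-matroid $M'$ of $\varphi'$ at $\eta_x$ is independent of $x$, and the determinants of its non-bases vanish on $W$. Let $W'\subset W^\circ$ be the open subscheme where the determinants of its bases are invertible. It contains every $\eta_x$, and $\varphi'$ maps it to $\R(M')$.

Conversely, let $\psi$ be a $T$-valued point of $\R(M')$, and let $f_1,\dots,f_{r-2}$ be the standard basis of $\FF_q^{r-2}$. The images of $1_1,1_2,f_1,\dots,f_{r-2}$ form a basis of $\V$. Replacing any $f_i$ by a vector of $E$ makes the determinant zero, so $\psi(E)$ lies in the span of $\psi(1_1)$ and $\psi(1_2)$. Moreover, $U\oplus\FF_q^{r-2}$ is a basis of $M'$ exactly when $U$ is a basis of $M$. Hence $\psi|_E$ is a point of $\R(M)\cong W^\circ$, and $\psi$ is the pull-back of $\varphi'$. Therefore $\R(M')\cong W'$.
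\end{proof}

A stable copy of $X$ is smooth over $X$, with nonempty geometrically irreducible fibres. So realization spaces of rank two can have any number of connected components, and can be non-reduced. Every singularity of finite type over $\FF_q$ appears on them up to a smooth factor, which is Murphy's law in the sense of Vakil \cite{Va}, over $\FF_q$. We also obtain the converse of Proposition \ref{prop:lw}.

\begin{cor}\label{cor:deg}
For $S\subset\N$, the following are equivalent.
\begin{itemize}
\item[(i)] $S$ is almost equal to $\Deg(M)$ for some $q$-matroid $M$.
\item[(ii)] $S$ is almost equal to $\Deg(M)$ for some loopless $q$-matroid $M$ of rank two.
\item[(iii)] $S$ is almost equal to $d_1\N\cup\dots\cup d_k\N$ for some $k\geq1$ and $d_1,\dots,d_k\in\N$.
\end{itemize}
\end{cor}

\begin{proof}
In view of Proposition \ref{prop:lw}, we only need to prove that (iii) implies (ii). Apply Theorem \ref{thm:main} to $X=\coprod_i\Spec\FF_{q^{d_i}}$. Then $\R(M)$ is a disjoint union of nonempty open subsets of affine spaces over the fields $\FF_{q^{d_i}}$. The $i$-th of them has no $\FF_{q^m}$-point unless $d_i\mid m$, and has one for every large multiple $m$ of $d_i$.
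\end{proof}

\section{Application to line arrangements without double points}\label{sec:arr}

Let $M$ be loopless of rank two, with a realization $\varphi=(\varphi_1,\varphi_2)$ over $K$. We define an arrangement $\A(\varphi)$ in $\PP^2_K$, consisting of the lines
\[
\begin{array}{ll}
H_e:\ \varphi_1(e)x+\varphi_2(e)y+z=0 & (e\in E),\\[2pt]
H_\Lambda:\ \varphi_1(f)x+\varphi_2(f)y=0 & (\Lambda\text{ a point of }M,\ 0\neq f\in\Lambda).
\end{array}
\]
It is dual to the set $\varphi(E)\subset K^2$ together with the directions which this set determines. Three distinct lines of $\A(\varphi)$ are concurrent exactly in the following cases:
\begin{itemize}
\item $H_e,H_{e'},H_{e''}$, where $e'-e$ and $e''-e$ lie in the same point of $M$;
\item $H_e,H_{e'},H_\Lambda$, where $e'-e\in\Lambda$;
\item $H_\Lambda,H_{\Lambda'},H_{\Lambda''}$.
\end{itemize}
This list depends only on $M$, and we denote it by $I(M)$.

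Every intersection point of $\A(\varphi)$ has multiplicity at least $q+1$. Indeed, $(0:0:1)$ lies on all the $H_\Lambda$, and a basis of $M$ meets $q+1$ different points nontrivially. Any other intersection point has the form $H_e\cap H_\Lambda$, and it lies on $H_{e+f}$ for all $f\in\Lambda$.

Consider the scheme over $\Z$ of labelled families of lines whose $3\times3$ determinants vanish for the triples in $I(M)$ and are invertible for all other triples. Let $\R(I(M))$ be its quotient by $PGL_3$, obtained by normalizing four of the lines in general position.

\begin{thm}\label{thm:arr}
The schemes $\R(I(M))$ and $\R(M)$ are isomorphic.
\end{thm}

\begin{proof}
The argument is that of the fundamental theorem of affine geometry. Choose nonzero $e_1,e_2$ in distinct points $\Lambda_1,\Lambda_2$. We normalize $H_{\Lambda_1},H_{\Lambda_2},H_0,H_{e_1+e_2}$ to be $x=0$, $y=0$, $z=0$ and $x+y+z=0$.

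Take a point of $\R(I(M))$ with values in an arbitrary scheme $T$. Since the determinant of $H_{\Lambda_1},H_{\Lambda_2},H_e$ is invertible, $H_e$ has an equation $\psi_1(e)x+\psi_2(e)y+z=0$. This defines a map of sets $\psi:E\to\OO(T)^2$ with $\psi(0)=0$. Each $H_\Lambda$ passes through $(0:0:1)$, so its coefficients define a line subbundle $\ell_\Lambda\subset\OO_T^2$. The triples $H_0,H_\Lambda,H_{\Lambda'}$ show that these subbundles are pairwise complementary. The triples $H_e,H_{e'},H_{\Lambda'}$, with $\Lambda'$ running over all points, show that
\begin{equation}\label{eq:dir}
\psi(e')-\psi(e)\ \text{ generates }\ \ell_\Lambda\qquad\text{if }0\neq e'-e\in\Lambda .
\end{equation}

If $e\in\Lambda$ and $e'\in\Lambda'$ with $\Lambda\neq\Lambda'$, then \eqref{eq:dir} gives
\[
\psi(e+e')-\psi(e)-\psi(e')\in\ell_\Lambda\cap\ell_{\Lambda'}=0 .
\]
If $e,e'\in\Lambda$, choose $f\notin\Lambda$. Then
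\[
\psi(e+e')+\psi(f)=\psi(e+e'+f)=\psi(e)+\psi(e'+f)=\psi(e)+\psi(e')+\psi(f).
\]
So $\psi$ is additive.

For $e\neq0$ and $c\in\FF_q$, \eqref{eq:dir} gives $\psi(ce)=\theta_e(c)\psi(e)$ for a unique $\theta_e(c)\in\OO(T)$. If $e,f$ lie in different points, additivity yields $\theta_e=\theta_{e+f}=\theta_f$. Hence $\theta=\theta_e$ is independent of $e$. It is additive and multiplicative, and $\theta(1)=1$. Thus $\theta$ makes $T$ a scheme over $\FF_q$, and $\psi$ is $\FF_q$-linear. By \eqref{eq:dir}, $\psi$ is a $T$-valued point of $\R(M)$, and our normalization says that $\psi(e_1)=(1,0)$ and $\psi(e_2)=(0,1)$.

Conversely, a $T$-valued point $\psi$ of $\R(M)$ has a unique such normalization, and by \eqref{eq:transfer} the arrangement $\A(\psi)$ is a $T$-valued point of $\R(I(M))$. The two constructions are inverse to each other.
\end{proof}

Combining Theorems \ref{thm:main} and \ref{thm:arr}, we obtain the following.

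\begin{cor}\label{cor:sg}
Every nonempty affine scheme of finite type over $\FF_q$ has a stable copy which is the realization space, modulo $PGL_3$, of a line arrangement whose intersection points all have multiplicity at least $q+1$.
\end{cor}

Dually, Sylvester--Gallai configurations satisfy Murphy's law in every positive characteristic.

\section{Examples}\label{sec:ex}

The $q$-matroids of \S\ref{sec:univ} are large. We close with two smaller constructions.

\begin{ex}
Let $P\subset\FF_q[t]$ be the space of polynomials of degree at most one, and put $E=P\oplus P$. For $\lambda\in K\setminus\FF_q$, define $\varphi_\lambda(f,g)=(f(\lambda),g(\lambda))$. The two summands and the diagonal are dependent. Hence any realization of the resulting $q$-matroid $M_\lambda$ is equivalent to a unique $\varphi_{\lambda'}$. The determinants $fg'-f'g$ are precisely the polynomials of degree at most two. There are two cases.
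\begin{itemize}
\item[(i)] If $\lambda\in\FF_{q^2}$, then $\R(M_\lambda)$ is cut out by the minimal polynomial of $\lambda$. So $\R(M_\lambda)=\Spec\FF_{q^2}$ is geometrically disconnected, and $\Deg(M_\lambda)=2\N$. There are $q^2+1$ multiple points. Thus the hypothesis of Proposition \ref{prop:irr} cannot be omitted.
\item[(ii)] If $\lambda\notin\FF_{q^2}$, then $M_\lambda$ does not depend on $\lambda$, and $\R(M_\lambda)$ is the complement of $\PP^1(\FF_{q^2})$ in $\PP^1$. There are $q^3+1$ points, of which $q+1$ are multiple. For $q=2$, the $\A(\varphi_\lambda)$ form a one-parameter family of arrangements of $25$ lines without double points.
\end{itemize}
\end{ex}

\begin{ex}
If $X=\Spec A$ is integral and only its birational type is prescribed, no extra parameters are needed. Let $x_1,\dots,x_k$ generate $A$, with an ideal of relations generated in degree at most $d$, where $d\geq1$. Let $A_j\subset A$ be the image of the polynomials of degree at most $j$. Let $M$ be the $q$-matroid of the inclusion
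\[
E=A_d\oplus A_1\hookrightarrow\mathrm{Frac}(A)^2 .
\]
A $T$-valued point $\psi$ of $\R(M)$ can be written uniquely as $\psi(f,g)=(\sigma(f),\tau(g))$, with $\sigma(1)=\tau(1)=1$. Applying \eqref{eq:transfer} to $(f,1)$ and $(fx_i,x_i)$, we get
\[
\sigma(fx_i)=\sigma(f)\tau(x_i)\qquad(f\in A_{d-1}).
\]
Hence $\sigma(h(x_1,\dots,x_k))=h(\tau(x_1),\dots,\tau(x_k))$ for every polynomial $h$ of degree at most $d$. So $\sigma$ and $\tau$ are restrictions of one homomorphism $A\to\OO(T)$. It follows that $\R(M)$ is the dense open subscheme of $X$ on which the determinants of the bases are invertible. In particular, every variety over $\FF_q$ is birational to the realization space of a $q$-matroid of rank two.
\end{ex}

\end{document}
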